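\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\es}{\varnothing}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\ox}{\overline{x}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title[Spectral subspaces beyond size aleph one]{Spectral subspaces of spectra of Abelian lattice-ordered groups beyond size aleph one}
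\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plo\v{s}\v{c}ica and Wehrung showed that completely normal distributive $0$-lattices of size at most~$\aleph_1$ are homomorphic images of lattices~$\Idc G$ of principal $\ell$-ideals of Abelian $\ell$-groups. We extend this to a class of lattices~$L$ of unbounded size. It suffices that~$L$ be countable modulo the join of a well-ordered family of ideals of size at most~$\aleph_1$, each meeting the join of its predecessors in a countable set. None of the three cardinal bounds can be raised. If~$L$ has countably based differences, then the intersections need only be countably generated, and $L\cong\Idc G$. In particular, every locally second countable, completely normal generalized spectral space, of any weight, is an $\ell$-spectrum. On the other hand, we construct in ZFC a space of weight~$\aleph_2$ which is locally an $\ell$-spectrum of weight at most~$\aleph_1$, but is not a spectral subspace of any $\ell$-spectrum.
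\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The prime $\ell$-ideals of an Abelian lattice-ordered group (or \emph{$\ell$-group})~$G$, with the hull-kernel topology, form a generalized spectral space, the \emph{$\ell$-spectrum} of~$G$. Its compact open sets form a copy of the lattice~$\Idc G$ of all principal $\ell$-ideals~$\seq{g}$ of~$G$. Call a lattice \emph{$\ell$-representable} if it is isomorphic to some~$\Idc G$. By Stone duality, describing $\ell$-spectra (cf.\ Mundici \cite[Problem~2]{Mun}) amounts to describing $\ell$-representable lattices, and describing their spectral subspaces amounts to describing the homomorphic images of those lattices.

An $\ell$-representable lattice is distributive and has a zero. It is \emph{completely normal}: every pair $(a,b)$ has a \emph{splitting pair} $(u,v)$, meaning that
\[
a\leq b\vee u\,,\qquad b\leq a\vee v\,,\qquad u\wedge v=0\,.
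\]
It also has \emph{countably based differences}: each set $\{c\mid a\leq b\vee c\}$ has a countable coinitial subset. Complete normality alone does not imply $\ell$-representability (Delzell and Madden~\cite{DM}). It does so for dual Heyting algebras (Cignoli, Gluschankof, and Lucas~\cite{CGL}; Iberkleid, Mart\'{\i}nez, and McGovern~\cite{IMM}) and for countable lattices (Wehrung~\cite{MV1}). Plo\v{s}\v{c}ica and Wehrung proved in~\cite{MV2} that a completely normal distributive $0$-lattice of size at most~$\aleph_1$ is always a homomorphic image of an $\ell$-representable lattice, and in~\cite{MV3} that it is $\ell$-representable if it has countably based differences. Both statements fail in size~$\aleph_2$ (Wehrung~\cite{Ceva}); for further obstructions see Plo\v{s}\v{c}ica~\cite{Plo} and Wehrung~\cite{NonElt}.

In this paper we replace the bound on the size of the lattice by bounds on pieces of it. We prove (Theorem~\ref{T:Main}) that \emph{a completely normal distributive $0$-lattice~$L$ is a homomorphic image of some~$\Idc G$ provided it has ideals~$J_\alpha$, indexed by an ordinal, such that}
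\begin{equation}\label{Eq:Bounds}
\card J_\alpha\leq\aleph_1\,,\qquad
\card\Bigl(J_\alpha\cap\bigvee_{\beta<\alpha}J_\beta\Bigr)\leq\aleph_0\,,\qquad
\card\Bigl(L\Big/\bigvee_\alpha J_\alpha\Bigr)\leq\aleph_0\,.
\end{equation}
If~$L$ has countably based differences, then the intersections need only be countably generated, and~$L$ is $\ell$-representable. The two theorems just quoted from~\cite{MV2,MV3} are the case of a single ideal $J_0=L$. As in those papers, $G$ can be taken to be a vector lattice over any countable totally ordered division ring.

It follows that \emph{every completely normal distributive $0$-lattice with countable principal ideals is $\ell$-representable}, whatever its size. It also follows that \emph{a completely normal generalized spectral space is a spectral subspace of an $\ell$-spectrum as soon as its points without a second countable neighborhood form a second countable subspace}. The latter statement covers compact spaces of arbitrary weight.

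One would like to keep only the first condition in~\eqref{Eq:Bounds}. We show that this is impossible: \emph{there is a lattice of size~$\aleph_2$, all of whose principal ideals are $\ell$-representable and of size at most~$\aleph_1$, which is not a homomorphic image of any~$\Idc G$} (Theorem~\ref{T:Plank}). This determines all pairs of bounds, on a lattice and on its principal ideals, under which the theorems of~\cite{MV2,MV3} hold (Corollary~\ref{C:Table}). Moreover, none of the three bounds in~\eqref{Eq:Bounds} can be raised.

Our construction keeps the scheme of ``domain steps'' and ``closure steps'' of~\cite{MV1}, and it adjoins one generator at a time as in~\cite{MV3}. That scheme compares a new generator with the old elements one by one, so it requires the old vector lattice to be countable. The main new ingredient is a \emph{truncation step} (Lemma~\ref{L:Trunc}), which makes every truncation of the new generator by an element of a given ideal equal to an old element. The ideal then remains an ideal, and countably many steps suffice even if it is uncountable. This lets us glue representations along ideals (Lemma~\ref{L:Glue}). We argue pointwise on the spectrum, and we do not use the results of~\cite{MV2,MV3,MV1}.

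\section{Basic concepts}\label{S:Basic}

``Countable'' includes ``finite'', and ``compact'' does not include ``Hausdorff''. In Sections~\ref{S:Basic}--\ref{S:Repr}, $\kk$ is a countable totally ordered division ring, vector spaces and vector lattices are left ones over~$\kk$, and~$L$ is a completely normal distributive $0$-lattice.

\subsection{Lattices and their spectra}
We identify~$L$ with the lattice of compact open subsets of its spectrum~$X$. The ideals of~$L$ are the sets $L[U]=\{a\in L\mid a\subseteq U\}$ for open $U\subseteq X$. Two elements $a,b$ have the same image in $L/L[U]$ if{f} $a\setminus U=b\setminus U$. We often use the facts that closed subsets of members of~$L$ are compact, and that every compact subset of an open set~$U$ lies in a member of~$L[U]$. An element $p\in L$ is \emph{small} if~$L[p]$ is countable. By distributivity, the small elements form an ideal. We write~$\ox$ for the closure of a point~$x$.

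\begin{lemma}\label{L:Sep}\hfill
\begin{enumerate}[\upshape(1)]
\item Two compact subsets of~$X$, each disjoint from the closure of the other, are contained in disjoint members of~$L$.
\item If $x\in X$ and $U,W$ are open, then $\ox\cap W\subseteq U$ or $\ox\cap U\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the sets $A$ and $B$. There are $a,b\in L$ with $A\subseteq a\setminus b$ and $B\subseteq b\setminus a$. Take a splitting pair of $(a,b)$.

(2) Otherwise, by~(1), two points of~$\ox$ have disjoint neighborhoods. Both neighborhoods contain~$x$, a contradiction.
\end{proof}

\subsection{Vector lattices over $L$}
An \emph{ideal} of a vector lattice is an order-convex vector sublattice, and~$\Idc G$ is the lattice of principal ideals. For $\kk=\QQ$ these are the $\ell$-ideals of the underlying $\ell$-group. The sum of a vector sublattice and an ideal is a vector sublattice.

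A \emph{vector lattice over~$L$} is a vector lattice~$G$ with a $0$-lattice homomorphism $\Idc G\to L$, written $\seq g\mapsto\supp g$, such that $\supp g=\es$ only for $g=0$. For $x\in X$, the quotient $G_x=G/\{g\mid x\notin\supp g\}$ is totally ordered, possibly zero. Writing~$g(x)$ for the image of~$g$ in~$G_x$, we view~$G$ inside $\prod_xG_x$. The sets $\bck{f<g}=\{x\mid f(x)<g(x)\}=\supp(g-f)^+$ belong to~$L$. In particular they are open, so
\begin{equation}\label{Eq:Spec}
\text{a relation $f\leq g$ or $f=g$ that holds at $x$ holds on $\ox$.}
\end{equation}
For an ideal~$M$ of~$G$ we set $\supp M=\bigcup_{m\in M}\supp m$ and $M_x=\{m(x)\mid m\in M\}$. The latter is a convex subspace of~$G_x$. For open~$U$ we denote by~$G[U]$ the ideal $\{g\in G\mid\supp g\subseteq U\}$.

An \emph{extension} of~$G$ is a vector lattice~$H$ over~$L$ containing~$G$ as a vector sublattice, with the same supports on~$G$. We then view~$G_x$ as a subspace of~$H_x$.

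\begin{lemma}\label{L:Gen}
Let~$H_x$, for $x\in X$, be totally ordered vector spaces. Let~$V$ be a subspace of $\prod_xH_x$ such that $\{x\mid v(x)>0\}\in L$ for all $v\in V$. Then the sublattice~$H$ generated by~$V$ is a vector lattice over~$L$, with $\supp h=\{x\mid h(x)\neq0\}$. Each value of an element of~$H$ is a value of an element of~$V$.
\end{lemma}

\begin{proof}
The sublattice generated by a subspace is a subspace, and its elements have the form $\bigvee_i\bigwedge_jv_{ij}$ with finitely many $v_{ij}\in V$. All assertions follow.
\end{proof}

\section{Tight ideals}\label{S:Tight}

In this section we introduce the properties that our constructions have to preserve. Let~$G$ be a vector lattice over~$L$.

\begin{definition}\label{D:Tight}
An ideal~$M$ of~$G$ is \emph{tight} if, for all $g\in G$ and $x\in X$,
\[
\ox\cap\supp g\subseteq\supp M\quad\Longrightarrow\quad g(x)\in M_x\,.
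\]
We say that~$G$ is \emph{closed} if all its ideals are tight. We say that~$G$ is \emph{soft on} an open set~$U$ if, for every $p\in L[U]$, the ideal~$G[p]$ is tight and~$p$ is the support of an element of~$G$.
\end{definition}

Closedness is a pointwise version of the closed homomorphisms of~\cite{MV1}. Since $\ox\cap\supp g$ is compact, it suffices to test it on principal ideals. Thus~$G$ is closed if{f}, for all $g,h\in G$ and $x\in X$,
\begin{equation}\label{Eq:Closed}
\ox\cap\supp g\subseteq\supp h\quad\Longrightarrow\quad
|g(x)|\leq\lambda|h(x)|\text{ for some }\lambda\in\kk\,.
\end{equation}
For the same reason, if~$G$ is soft on~$U$, then~$G[O]$ is tight with support~$O$ for every open $O\subseteq U$. Closedness passes to vector sublattices. Both closedness and softness on~$U$ pass to unions of chains of extensions.

\begin{lemma}\label{L:Bound}
Let~$M$ be a tight ideal of~$G$, let $g\in G$, and let $Z\subseteq X$ be closed with $Z\cap\supp g\subseteq\supp M$. Then $|g|\leq m$ on~$Z$, for some $m\in M^+$. In particular, $M=G[\supp M]$.
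\end{lemma}

\begin{proof}
By tightness, the open sets $\bck{|g|<m}$, for $m\in M^+$, cover the compact set $Z\cap\supp g$. They form a directed family. For the last assertion take $Z=X$.
\end{proof}

\begin{corollary}\label{C:Bound}\hfill
\begin{enumerate}[\upshape(1)]
\item If~$G$ is closed, then $\supp\colon\Idc G\to L$ is injective. If in addition its range contains~$L[U]$, then~$G$ is soft on~$U$.
\item If~$G$ is soft on~$U$ and~$G[U]$ is a tight ideal of an extension~$H$, then $H[U]=G[U]$ and~$H$ is soft on~$U$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) holds because $\seq g=G[\supp g]$. In~(2), Lemma~\ref{L:Bound} gives $H[U]=G[U]$. Suppose that $h\in H$ and $\ox\cap\supp h\subseteq p\in L[U]$. Then~$h$ agrees at~$x$, hence on~$\ox$, with an element of~$G[U]$. The tightness of~$G[p]$ in~$G$ yields $h(x)\in G[p]_x$.
\end{proof}

\begin{lemma}\label{L:Soft}
Let~$G$ be soft on~$U$ and let $w\in G^+$.
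\begin{enumerate}[\upshape(1)]
\item If $\supp w=p\cup q$ with $p,q\in L[U]$, then there is $u\in G$ such that $0\leq u\leq w$, $\supp u=p$, and $\supp(w-u)=q$.
\item Every $b\in L$ with $b\setminus U=(\supp w)\setminus U$ is the support of an element of~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{L:Bound}, there is $f\in G[p]^+$ with $w\leq f$ outside~$q$. Enlarging~$f$, we may assume that $\supp f=p$. Similarly, there is $g\in G^+$ with support~$q$ such that $w\leq g$ outside~$p$. Take $u=\frac12\bigl((w\wedge f)+w-(w\wedge g)\bigr)$.

(2) By Lemma~\ref{L:Bound}, there is $m\in G[U]^+$ with $w\leq m$ outside~$b$. Then $c=\supp(w-m)^+$ satisfies $b\setminus U\subseteq c\subseteq b$. The compact set $b\setminus c$ lies in some $p\in L[b\cap U]$. So $b=c\cup p$ is a union of two supports.
\end{proof}

\section{An extension lemma preserving an ideal}\label{S:Ext}

The goal of this section is Lemma~\ref{L:MainExt}, which adjoins one element~$e$ to a vector lattice~$G$ over~$L$. We specify~$e$ through its position, at each point, relative to the elements of~$G$.

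\begin{definition}\label{D:Cut}
A \emph{cut} on a subset~$S$ of~$G$ is a family of maps $\sigma_x\colon S\to\{-1,0,1\}$, for $x\in X$, such that for all $s,t\in S$ and $x\in X$:
\begin{enumerate}[\upshape(C1)]
\item the sets $\{y\mid\sigma_y(s)=1\}$ and $\{y\mid\sigma_y(s)=-1\}$ belong to~$L$;
\item $s(x)\leq t(x)$ implies $\sigma_x(s)\geq\sigma_x(t)$, and $\sigma_x(s)=\sigma_x(t)=0$ implies $s(x)=t(x)$.
\end{enumerate}
The cut is \emph{finite} if~$S$ is finite. An element~$e$ of an extension of~$G$ \emph{realizes} the cut if~$\sigma_x(s)$ is always the sign of $e(x)-s(x)$.
\end{definition}

Condition~(C2) says that~$\sigma_x$ describes a possible position of a point relative to the chain $\{s(x)\mid s\in S\}$. Accordingly, even before the cut is realized, we write ``$e>s$ at~$x$'' for $\sigma_x(s)=1$, and we use notation such as $\bck{e>s}$ and $\bck{e\neq s}$. For $t\in G$, we say that $e\geq t$ is \emph{forced} at~$x$ if $e\geq s\geq t$ at~$x$ for some $s\in S$. We say that $e>t$ is forced if one of those two inequalities can be taken strict. The reverse inequalities are treated symmetrically.

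The next two lemmas are our versions of the domain step and the closure step of~\cite{MV3}.

\begin{lemma}\label{L:Dom}
Consider a cut on a finite set~$S$, an element $t\in G$, and a closed set~$Z$, possibly empty, at no point of which $e>t$ is forced. Then the cut extends to $S\cup\{t\}$ in such a way that $e\leq t$ on~$Z$. The same holds with the inequalities reversed.
\end{lemma}

\begin{proof}
We may assume that $t\notin S$. Let $F^+$, $F^-$, $A^+$, $A^-$ be the sets of points where $e\geq t$, $e\leq t$, $e>t$, $e<t$, respectively, is forced. The sets~$F^\pm$ are closed. The sets $A^\pm\subseteq F^\pm$ are finite unions of differences of members of~$L$, so they are compact. By~(C2), $A^+\cap F^-=A^-\cap F^+=\es$. Lemma~\ref{L:Sep}(1) yields disjoint $u^+,u^-\in L$ with $A^\pm\subseteq u^\pm$. Shrinking them, we may assume that~$u^+$ misses $F^-\cup Z$ and~$u^-$ misses~$F^+$.

Set $\bck{e>t}=u^+$ and $\bck{e<t}=u^-$. Every forced inequality between~$e$ and~$t$ now holds, and this is~(C2) for the pairs involving~$t$.
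\end{proof}

\begin{lemma}\label{L:Clos}
Consider a cut on a finite set~$S$, an element $v\in S$, and a closed set~$Z$.
\begin{enumerate}[\upshape(1)]
\item Let~$M$ be a tight ideal with $Z\cap\bck{e\neq v}\subseteq\supp M$. Then in some finite extension of the cut, $v-m'\leq e\leq v+m$ on~$Z$, with $m,m'\in M^+$.
\item Let~$G$ be closed and let $w\in G^+$ with $Z\cap\supp w\subseteq\bck{e\neq v}$. Then there are scalars $\varepsilon,\varepsilon'>0$ and a finite extension of the cut in which, at each point of~$Z$, either $e\geq v+\varepsilon w$ or $e\leq v-\varepsilon'w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s\in S$, the closed set $Z_s=Z\setminus\bck{e<s}$ satisfies
\[
Z_s\cap\supp(s-v)^+\subseteq Z\cap\bck{e>v}\subseteq\supp M\,.
\]
By Lemma~\ref{L:Bound}, there is $n\in M^+$ such that $s\leq v+n$ on~$Z_s$ for each $s\in S$. Enlarging~$n$, we may assume that $Z\cap\bck{e\neq v}\subseteq\supp n$. Suppose that $e\geq s\geq v+2n$ at a point $x\in Z$, with $s\in S$. Then $x\in Z_s$, so $n(x)=0$. Thus $e=v$ at~$x$, and neither inequality is strict. By Lemma~\ref{L:Dom}, we can arrange that $e\leq v+2n$ on~$Z$. Now apply the symmetric argument to the extended cut.

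(2) Set $Z^+=Z\setminus\bck{e<v}$ and $Z_s=Z^+\setminus\bck{e>s}$, for $s\in S$. On~$Z_s$ we have $v\leq e\leq s$, so $Z_s\cap\supp w\subseteq\supp(s-v)$. By Lemma~\ref{L:Bound}, there is $\lambda>0$ such that $w\leq\lambda(s-v)$ on~$Z_s$ for each $s\in S$. Set $\varepsilon=(2\lambda)^{-1}$. Suppose that $e\leq s\leq v+\varepsilon w$ at a point $x\in Z^+$, with $s\in S$. Then $x\in Z_s$, so $w(x)\leq\frac12w(x)$. Thus $w(x)=0$, and neither inequality is strict. By Lemma~\ref{L:Dom}, we can arrange that $e\geq v+\varepsilon w$ on~$Z^+$. Now argue symmetrically on $Z\setminus\bck{e>v}$.
\end{proof}

\begin{lemma}[Truncation step]\label{L:Trunc}
Let~$G$ be soft on~$U$, and let $f\leq g$ in~$G$ with $g-f\in G[U]$. Every finite cut has a finite extension whose domain contains $f$, $g$, and an element~$t$ such that, at each point,
\begin{equation}\label{Eq:Trunc}
t=f\text{ if }e<f\,,\qquad t=e\text{ if }f\leq e\leq g\,,\qquad t=g\text{ if }e>g\,.
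\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Dom}, we may assume that the domain $S=\{r_0,\dots,r_m\}$ contains~$f$ and~$g$. Rearrange the elements $(r_i\vee f)\wedge g$ pointwise in increasing order, that is, set
\[
s_j=\bigwedge_{\card K=j+1}\ \bigvee_{i\in K}\bigl((r_i\vee f)\wedge g\bigr)\qquad(0\leq j\leq m)\,,
\]
where $K$ ranges over subsets of $\{0,\dots,m\}$. Then $f=s_0\leq\dots\leq s_m=g$. Extend the cut to $S'=S\cup\{s_0,\dots,s_m\}$. For $j<m$, set $w_j=s_{j+1}-s_j\in G[U]$ and
\[
p_j=\supp w_j\cap\bck{e>s_j}\,,\qquad q_j=\supp w_j\cap\bck{e<s_{j+1}}\,.
\]
Then $\supp w_j=p_j\cup q_j$. By Lemma~\ref{L:Soft}(1), there is~$u_j$ between~$0$ and~$w_j$ with $\supp u_j=p_j$ and $\supp(w_j-u_j)=q_j$. At each point, $u_j=0$ if $e\leq s_j$, $u_j=w_j$ if $e\geq s_{j+1}$, and $0<u_j<w_j$ if $s_j<e<s_{j+1}$.

Set $t=f+\sum_{j<m}u_j$. Then $t=f$ where $e<f$, and $t=g$ where $e>g$. At any other point~$x$, the value~$t(x)$ has the same position as~$e$ relative to all~$s_j(x)$. It therefore has the same position as~$e$ relative to all~$s(x)$ with $s\in S'$, because each such value lying between~$f(x)$ and~$g(x)$ is one of the~$s_j(x)$. Hence setting $\bck{e>t}=\bck{e>g}$ and $\bck{e<t}=\bck{e<f}$ extends the cut to $S'\cup\{t\}$ as required.
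\end{proof}

We shall work under either of the following assumptions on a pair $(G,U)$, where~$G$ is soft on~$U$.
\begin{enumerate}
\item[(A)] $G$ is countable.
\item[(B)] $L$ has countably based differences, the ideal~$L[U]$ is countably generated, $G$ is closed, and $G/G[U]$ is countable.
\end{enumerate}

\begin{lemma}[Main Extension Lemma]\label{L:MainExt}
Let~$G$ be soft on~$U$, and assume~\textup{(A)} or~\textup{(B)}. Then every finite cut is realized by an element~$e$ of an extension~$H$ of~$G$, generated by $G\cup\{e\}$, such that~$H$ is soft on~$U$, $H[U]=G[U]$, and $(H,U)$ satisfies the same assumption.
\end{lemma}

\begin{proof}
Set $N=G[U]$. There is a countable subspace~$V$ with $G=V+N$. There is also a countable cofinal subset~$N_0$ of~$N^+$; in Case~(B), this is because~$N$ is a countable union of principal ideals, by Lemma~\ref{L:Bound}.

In Case~(B), fix a countable coinitial subset $\Delta(a,b)$ of $\{c\in L\mid a\subseteq b\cup c\}$, for all $a,b\in L$. If $\ox\cap a\subseteq b$, then the compact set $a\setminus b$ misses~$\ox$. Hence
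\begin{equation}\label{Eq:Delta}
\ox\cap a\subseteq b\quad\Longrightarrow\quad x\notin c\text{ for some }c\in\Delta(a,b)\,.
\end{equation}
In both cases there is, for each $a\in L$, a countable subset~$\Gamma(a)$ of $\{c\in L\mid a\subseteq U\cup c\}$ such that
\begin{equation}\label{Eq:Gamma}
x\in U\text{ and }\ox\cap a\subseteq U\quad\Longrightarrow\quad x\notin c\text{ for some }c\in\Gamma(a)\,.
\end{equation}
In Case~(B), take the union of the $\Delta(a,p)$, for~$p$ in a countable cofinal subset of~$L[U]$. In Case~(A), $L[U]$ is countable, as it consists of supports. So there are only countably many pairs $(p,p\cap c)$ with $p\in L[U]$, $c\in L$, and $a\subseteq U\cup c$. Choose one~$c$ for each pair. This suffices, since for~$x$ as in~\eqref{Eq:Gamma} the compact set $a\setminus U$ lies in a member of~$L$ omitting~$x$.

\smallskip
\emph{Construction of~$e$.}
We build an increasing sequence of finite cuts, starting from the given one, whose domains eventually contain each $v\in V$. Once~$v$ is in the domain, the set $a_v=\bck{e\neq v}$ is fixed, and we attach to~$v$ the following requirements. The last two apply in Case~(B) only.
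\begin{enumerate}[\upshape(R1)]
\item For each $n\in N_0$: \eqref{Eq:Trunc} holds for $f=v-n$, $g=v+n$, and some $t=t_{v,n}\in G$.
\item For each $c\in\Gamma(a_v)$: $|e-v|\leq m$ outside~$c$, for some $m\in N^+$.
\item For each $w\in V$ and $c\in\Delta(a_v,\supp w)$: $|e-v|\leq\lambda|w|$ outside~$c$, for some $\lambda\in\kk$.
\item For each $w\in V$ and $c\in\Delta(\supp w,a_v)$: $|w|\leq\lambda|e-v|$ outside~$c$, for some $\lambda\in\kk$.
\end{enumerate}
By Lemmas~\ref{L:Trunc} and~\ref{L:Clos}, any later finite cut has a finite extension ensuring that a given requirement holds in every realization. There are countably many requirements, so we can meet them all. Let~$\sigma$ be the union of the sequence.

We claim that~$\sigma$ extends to a cut on~$G$. Given $g\in G$, choose $v\in V$ and $n\in N_0$ with $|g-v|\leq n$. At each point, either $e<v-n$, or $e>v+n$, or $e=t_{v,n}$. So the restriction of~$\sigma$ to $\{v-n,v+n,t_{v,n}\}$ leaves only one possible sign for $e-g$. By Lemma~\ref{L:Dom}, each finite restriction of~$\sigma$ extends to any two further elements. Hence the signs so determined extend~$\sigma$ and satisfy~(C1) and~(C2).

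For each~$x$, the cut either singles out an element of~$G_x$, or partitions~$G_x$ into a lower and an upper part, possibly empty. In the first case, let~$e(x)$ be that element and set $H_x=G_x$. In the second case, set $H_x=G_x\oplus\kk e(x)$, with the usual total order defined by the partition: for $\lambda>0$ and $z\in G_x$, the element $\lambda(e(x)-z)$ is positive if~$z$ is in the lower part, and negative otherwise. By~(C1) and Lemma~\ref{L:Gen}, the subspace $G+\kk e$ of $\prod_xH_x$ generates an extension~$H$ of~$G$, in which~$e$ realizes the cut.

\smallskip
\emph{$N$ is an ideal of~$H$.}
Let $g\in G$ and $n\in N^+$. Choose $v\in V$ and $n'\in N_0$ with $|g-v|+n\leq n'$, and set $t=t_{v,n'}$. By~(R1),
\[
(e-g)^+\wedge n=(t-g)^+\wedge n\in N\,,\qquad(g-e)^+\wedge n=(g-t)^+\wedge n\in N\,.
\]
Rescaling, we get $f^+\wedge n\in N$ for all $f\in G+\kk e$ and $n\in N^+$. Every $h\in H^+$ is a lattice combination of such elements~$f^+$. By distributivity, $h\wedge n\in N$, as required.

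\smallskip
\emph{$N$ is tight in~$H$.}
Let $h\in H$ with $\ox\cap\supp h\subseteq U$; we show that $h(x)\in N_x$. If $x\notin U$, then $h(x)=0$, so assume that $x\in U$. We may replace~$h$ by an element with the same value at~$x$ (see~\eqref{Eq:Spec}), subtract an element of~$N$, and multiply by a nonzero scalar. So we may assume that $h\in V$ or $h=e-v$ with $v\in V$. In the first case, use the tightness of~$N$ in~$G$. In the second, use~\eqref{Eq:Gamma} and~(R2).

By Corollary~\ref{C:Bound}(2), $H$ is soft on~$U$ and $H[U]=N$. Clearly $H/N$ is countable, and so is~$H$ in Case~(A).

\smallskip
\emph{$H$ is closed in Case~\textup{(B)}.}
Let $g,h\in H$ with $\ox\cap\supp g\subseteq\supp h$; we verify~\eqref{Eq:Closed}. If $h(x)\in N_x$, then $\ox\cap\supp g\subseteq U$, so $g(x)\in N_x$, and the closedness of~$G$ applies. If $g(x)\in N_x$ and $h(x)\notin N_x$, then $|g(x)|\leq|h(x)|$ by convexity.

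Suppose that neither value lies in~$N_x$. Choose $g_0\in V+\kk e$ with $g(x)-g_0(x)\in N_x$. Then $\frac12|g|\leq|g_0|\leq2|g|$ at~$x$, hence on~$\ox$, so we may replace~$g$ by~$g_0$. The same goes for~$h$. After rescaling, each of $g,h$ lies in~$V$ or in $e-V$. If both lie in~$V$, use the closedness of~$G$. If one lies in~$V$ and the other in $e-V$, use~\eqref{Eq:Delta} with~(R3) or~(R4). If both lie in $e-V$, then $g-h\in V$ and $\ox\cap\supp(g-h)\subseteq\supp h$. The previous case gives $|g-h|\leq\lambda|h|$ at~$x$, whence $|g(x)|\leq(\lambda+1)|h(x)|$.
\end{proof}

In particular, any $a\in L$ can be made a support: realize the cut on~$\{0\}$ given by $\bck{e>0}=a$ and $\bck{e<0}=\es$.

\section{Extending and gluing along open sets}\label{S:Glue}

This section provides the two operations that make up one step in the proof of Theorem~\ref{T:Main}. The first enlarges the open set on which a vector lattice is soft.

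\begin{proposition}\label{P:Ext}
Let $U\subseteq W$ be open sets and let~$G$ be soft on~$U$. Assume either~\textup{(A)} and $\card L[W]\leq\aleph_1$, or~\textup{(B)} and $\card(L[W]/L[U])\leq\aleph_1$. Then~$G$ has an extension~$H$, soft on~$W$, such that $H[U]=G[U]$ and $H=G+H[W]$. In Case~\textup{(A)}, $H[p]$ is countable for every small $p\subseteq W$. In Case~\textup{(B)}, $H$ is closed.
\end{proposition}

\begin{proof}
We only adjoin generators with support in~$W$. Since $G+H[W]$ is a vector sublattice of~$H$, this ensures that $H=G+H[W]$.

\emph{Case~\textup{(B)}.} Apply Lemma~\ref{L:MainExt} in a sequence of length~$\omega_1$, taking unions at limits, so as to make a representative of each class of $L[W]/L[U]$ a support. Assumption~(B) persists at all countable stages. The union~$H$ is closed and soft on~$U$, and $H[U]=G[U]$. By Lemma~\ref{L:Soft}(2), all members of~$L[W]$ are supports. By Corollary~\ref{C:Bound}(1), $H$ is soft on~$W$.

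\emph{Case~\textup{(A)}.} Write~$L[W]$ as the union of a continuous increasing chain $(D_\xi)_{\xi<\omega_1}$ of countable $0$-sublattices, with $D_0=L[U]$, such that $L[p]\subseteq D_\xi$ for every small $p\in D_\xi$. The small members of~$D_\xi$ form an ideal~$L[U_\xi]$ of~$L$, and $U_0=U$. We construct a continuous chain of countable extensions~$H_\xi$ of $H_0=G$ such that~$H_\xi$ is soft on~$U_\xi$ and $H_\eta[U_\xi]=H_\xi[U_\xi]$ for $\xi\leq\eta$. These conditions are preserved at limits.

Given~$H_\xi$, we apply Lemma~\ref{L:MainExt} $\omega$ times, with the open set~$U_\xi$, to obtain~$H_{\xi+1}$ in which every member of~$D_{\xi+1}$ is a support and the following holds.
\begin{itemize}
\item[$(*)$] If $g\in H_{\xi+1}^+$, $p\in D_{\xi+1}$, $q\in L$, $p\cap q\in D_{\xi+1}$, and $\supp g\subseteq p\cup q$, then some element of $H_{\xi+1}[p]$ agrees with~$g$ on $p\setminus q$.
\end{itemize}
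One instance of~$(*)$ is met by realizing the cut on $\{0,g\}$ given by
\[
\bck{e>0}=p\cap\supp g\,,\qquad\bck{e<g}=q\cap\supp g\,,\qquad\bck{e<0}=\bck{e>g}=\es\,.
\]
The conclusion of~$(*)$ depends only on $(g,p,p\cap q)$. So only countably many instances arise at each of the~$\omega$ steps, and all can be met.

To see that~$H_{\xi+1}$ is soft on~$U_{\xi+1}$, let $p\in L[U_{\xi+1}]$ and $g\in H_{\xi+1}$ with $\ox\cap\supp g\subseteq p$. We may assume that $g\geq0$ and $g(x)\neq0$, so $x\in p$. The compact set $(\supp g)\setminus p$ lies in some $q\in L$ omitting~$x$. As~$p$ is small, $p\cap q\in D_{\xi+1}$. Now~$(*)$ gives $g(x)\in H_{\xi+1}[p]_x$.

Set $H=\bigcup_\xi H_\xi$. The argument just given shows that~$H$ is soft on~$W$: for arbitrary $p\in L[W]$, choose~$q$ first, then~$\xi$ so large that $g\in H_{\xi+1}$ and $p,p\cap q\in D_{\xi+1}$. Finally, a small $p\subseteq W$ lies in some~$L[U_\xi]$, so $H[p]=H_\xi[p]$ is countable.
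\end{proof}

The second operation involves no cardinality assumption.

\begin{lemma}[Gluing Lemma]\label{L:Glue}
Let~$G$ and~$H$ be extensions of a vector lattice~$F$ over~$L$, soft on open sets~$U$ and~$W$, respectively. Suppose that $G=F+G[U]$, $H=F+H[W]$, and
\[
G[U\cap W]=F[U\cap W]=H[U\cap W]\,.
\]
Then~$G$ and~$H$ have a common extension $E=G+H$, in which the two copies of~$F$ coincide, such that~$E$ is soft on $U\cup W$ and
\begin{equation}\label{Eq:Glue}
E[O]=G[O\cap U]+H[O\cap W]\qquad\text{for every open }O\subseteq U\cup W\,.
\end{equation}
If~$G$ and~$H$ are closed, then so is~$E$.
\end{lemma}

\begin{proof}
Set $N=F[U\cap W]$. This is a tight ideal of both~$G$ and~$H$, with support $U\cap W$. By Lemma~\ref{L:Sep}(2), $X$ is covered by
\[
X_G=\{x\mid\ox\cap W\subseteq U\}\quad\text{and}\quad X_H=\{x\mid\ox\cap U\subseteq W\}\,.
\]
If $x\in X_G$, then tightness gives $H[W]_x=N_x$, so $H_x=F_x\subseteq G_x$; set $E_x=G_x$. If $x\in X_H$, then similarly $G[U]_x=N_x$ and $G_x=F_x\subseteq H_x$; set $E_x=H_x$. Both~$G$ and~$H$ now lie in $\prod_xE_x$. Let~$E$ be their sum.

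An element of~$E$ has the form $f+g+h$ with $f\in F$, $g\in G[U]$, and $h\in H[W]$. At each point~$x$, one of $g(x),h(x)$ lies in~$N_x$. Hence the open sets $\bck{|g|<n}\cup\bck{|h|<n}$, for $n\in N^+$, cover the compact set $\supp g\cap\supp h$. So there is $n\in N^+$ for which
\[
c=\bck{|h|>n}\quad\text{and}\quad d=\bck{|g|>n}
\]
are disjoint. The elements $g'=(g\vee-n)\wedge n$ and $h'=(h\vee-n)\wedge n$ belong to~$N$. We have $h=h'$ outside~$c$ and $g=g'$ outside~$d$. Checking on each of those two sets, we get
\begin{align}
\{x\mid(f+g+h)(x)>0\}&=\bigl(\bck{f+g+h'>0}\cup c\bigr)\cap\bigl(\bck{f+g'+h>0}\cup d\bigr)\,,\notag\\
(f+g+h)^+&=(f+g+h')^+-(f+g'+h')^++(f+g'+h)^+\,.\label{Eq:Plus}
\end{align}
Each term on the right is computed within~$G$ or within~$H$. Thus~$E$ is a sublattice of the product, and it is a vector lattice over~$L$ by Lemma~\ref{L:Gen}.

In~\eqref{Eq:Plus}, the difference of the first two terms on the right lies in~$G[U]$, and the third term differs from $(f+h)^+$ by an element of~$N$. So $(f+g+h)^+-(f+h)^+\in G[U]$. Since $E=H+G[U]$, congruence modulo~$G[U]$ is compatible with taking positive parts. Hence~$G[U]$ is an ideal of~$E$. By symmetry, so is~$H[W]$.

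It follows that the right-hand side~$M$ of~\eqref{Eq:Glue} is an ideal of~$E$, with support~$O$. We claim that it is tight. Let $u\in E$ with $\ox\cap\supp u\subseteq O$, where, say, $x\in X_G$. Then~$u$ agrees on~$\ox$ with some $g\in G$, and $\ox\cap\supp g\subseteq O\cap U$. So $u(x)\in G[O\cap U]_x$, proving the claim. Lemma~\ref{L:Bound} now gives~\eqref{Eq:Glue}, and taking $O\in L$ shows that~$E$ is soft on $U\cup W$.

Finally, any two elements of~$E$ agree on~$\ox$ either with two elements of~$G$ or with two elements of~$H$. So~\eqref{Eq:Closed} passes from~$G$ and~$H$ to~$E$.
\end{proof}

\section{Representing lattices of arbitrary size}\label{S:Repr}

We can now prove the main result.

\begin{theorem}\label{T:Main}
Let~$\kk$ be a countable totally ordered division ring and let~$L$ be a completely normal distributive $0$-lattice. Let $(J_\alpha)_{\alpha<\theta}$, for an ordinal~$\theta$, be ideals of~$L$ with at most~$\aleph_1$ elements each, whose join~$J$ is such that~$L/J$ is countable. Set $I_\alpha=J_\alpha\cap\bigvee_{\beta<\alpha}J_\beta$.
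\begin{enumerate}[\upshape(a)]
\item If every~$I_\alpha$ is countable, then~$L$ is a homomorphic image of~$\Idc G$ for some $\kk$-vector lattice~$G$.
\item If every~$I_\alpha$ is a countably generated ideal and~$L$ has countably based differences, then $L\cong\Idc G$ for some $\kk$-vector lattice~$G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $J_\alpha=L[W_\alpha]$ and $U_\alpha=\bigcup_{\beta<\alpha}W_\beta$, so that $I_\alpha=L[U_\alpha\cap W_\alpha]$. We use Assumption~(A) in Case~(a) and Assumption~(B) in Case~(b).

Start from the zero vector lattice and apply Lemma~\ref{L:MainExt} $\omega$ times with $U=\es$. We obtain a countable vector lattice~$G_0$ over~$L$, closed in Case~(b), whose supports represent all classes of~$L/J$. We extend it to a continuous chain $(G_\alpha)_{\alpha\leq\theta}$ such that:
\begin{enumerate}[\upshape(i)]
\item $G_\alpha$ is soft on~$U_\alpha$, and $G_\alpha=G_0+G_\alpha[U_\alpha]$;
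\item $G_\alpha[U_\beta]=G_\beta[U_\beta]$ whenever $\beta\leq\alpha$;
\item in Case~(a), $G_\alpha[p]$ is countable for every small $p\subseteq U_\alpha$; in Case~(b), $G_\alpha$ is closed.
\end{enumerate}
These conditions are preserved at a limit~$\alpha$, since each member of~$L[U_\alpha]$ lies in some~$U_\beta$ with $\beta<\alpha$.

Suppose that~$G_\alpha$ is constructed, with $\alpha<\theta$. Set $N=G_\alpha[U_\alpha\cap W_\alpha]$ and $F=G_0+N$. Then~$F$ is a vector sublattice of~$G_\alpha$, it is soft on $U_\alpha\cap W_\alpha$, and $F[U_\alpha\cap W_\alpha]=N$. In Case~(a), $I_\alpha$ consists of countably many small elements, so $N=\bigcup_{p\in I_\alpha}G_\alpha[p]$ and~$F$ are countable. In Case~(b), $F$ is closed and~$F/N$ is countable. In either case, Proposition~\ref{P:Ext} applies to~$F$ and the open sets $U_\alpha\cap W_\alpha\subseteq W_\alpha$, and it yields an extension~$H$ of~$F$.

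Let~$G_{\alpha+1}$ be the result of gluing~$G_\alpha$ and~$H$ over~$F$ by Lemma~\ref{L:Glue}. Conditions~(i) and~(ii) follow from that lemma, taking $O=U_{\alpha+1}$ and $O=U_\alpha$ in~\eqref{Eq:Glue}. So does closedness in Case~(b). In Case~(a), let $p\subseteq U_{\alpha+1}$ be small. Both $G_\alpha[p\cap U_\alpha]$ and $H[p\cap W_\alpha]$ are countable unions of countable sets, so $G_{\alpha+1}[p]$ is countable by~\eqref{Eq:Glue}.

Set $G=G_\theta$. By Lemma~\ref{L:Soft}(2) and the choice of~$G_0$, the homomorphism $\supp\colon\Idc G\to L$ is surjective. In Case~(b) it is injective, by Corollary~\ref{C:Bound}(1).
\end{proof}

\begin{note}
If $J=L$, then the vector lattice just constructed is soft on~$X$. By Lemma~\ref{L:Soft}(1), it satisfies $G[p\cup q]=G[p]+G[q]$ for all $p,q\in L$. This is the patching condition of Shen and Weispfenning, recently studied in~\cite{PS}. Thus the conclusion of~\cite{MV2} is strengthened even when $\card L\leq\aleph_1$.
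\end{note}

Taking $\kk=\QQ$, we obtain results on Abelian $\ell$-groups.

\begin{corollary}\label{C:LocCtble}
A distributive $0$-lattice with countable principal ideals is $\ell$-representable if{f} it is completely normal. Equivalently, a locally second countable generalized spectral space is an $\ell$-spectrum if{f} it is completely normal.
\end{corollary}

\begin{proof}
Differences are countably based, because $a\leq b\vee c$ implies $a\leq b\vee(a\wedge c)$. Apply Theorem~\ref{T:Main}(b) to any enumeration of the principal ideals.
\end{proof}

\begin{corollary}\label{C:Sing}
Let~$X$ be a completely normal generalized spectral space, and let~$X'$ be the closed set of points without a second countable neighborhood. If~$X'$ is second countable, then~$X$ is homeomorphic to a spectral subspace of an $\ell$-spectrum. It is then an $\ell$-spectrum if{f} its lattice of compact open sets has countably based differences.
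\end{corollary}

\begin{proof}
Let the~$J_\alpha$ enumerate the ideals~$L[p]$ for small~$p$. Then~$L/J$ is the lattice of compact open subsets of~$X'$, so it is countable.
\end{proof}

We also record a relative form of the theorem of~\cite{MV3}, in which the ideal may have any size and its representation is prescribed.

\begin{corollary}\label{C:Rel}
Let~$L$ be a completely normal distributive $0$-lattice with countably based differences. Let~$I$ be a countably generated ideal with $\card(L/I)\leq\aleph_1$, and let~$N$ be a $\kk$-vector lattice. Then every isomorphism $\Idc N\to I$ extends to an isomorphism $\Idc H\to L$, for some $\kk$-vector lattice~$H$ containing~$N$ as an ideal.
\end{corollary}

\begin{proof}
Write $I=L[U]$. The isomorphism makes~$N$ a vector lattice over~$L$. Let $g,h\in N$ with $\ox\cap\supp g\subseteq\supp h$. The compact set $\supp g\setminus\supp h$ lies in a member~$\supp u$ of~$I$ omitting~$x$. Then $|g|\leq\lambda(|h|+|u|)$ for some~$\lambda$, so $|g(x)|\leq\lambda|h(x)|$. Hence~$N$ is closed, and it is soft on~$U$. Apply Proposition~\ref{P:Ext} with $W=X$, and then Corollary~\ref{C:Bound}(1).
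\end{proof}

\section{Sharpness of the bounds}\label{S:Sharp}

In this section we show that the bounds in Theorem~\ref{T:Main} cannot be raised. Each example turns a small diagram that cannot be lifted into a large lattice, in the spirit of the condensates of Gillibert and Wehrung~\cite{GW}.

\subsection{Two incompatible copies of an interval}
Let~$K$ be the lattice of finite unions of relatively open intervals of $[0,\infty]$ with endpoints in $\QQ\cup\{\infty\}$. Let~$P$ be the lattice of subsets of $C=[0,\infty)^4\setminus\{0\}$ generated by the traces of the open half-spaces defined by rational linear forms. The members of~$P$ are the sets $\{f>0\}$, where $f\geq0$ is a lattice combination of such forms. The sets $\{f>g\}$ and $\{g>f\}$ provide splitting pairs, so~$P$ is completely normal. So is~$K$, being the analogous lattice in two variables. Both are countable.

For $A\subseteq[0,\infty]$, set $A^2=\{t^2\mid t\in A\}$ and
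\[
\pi_0A=\{x\in C\mid x_1/x_2\in A\}\,,\qquad\pi_1A=\{x\in C\mid x_3/x_4\in A\}\,,
\]
where $0/0$ belongs to no set. Set $Q=P\times P$, and define $0$-lattice embeddings $\varphi_0,\varphi_1\colon K\to Q$, with respective ranges $K_0,K_1$, by
\[
\varphi_0A=(\pi_0A,\pi_0(A^2))\,,\qquad\varphi_1A=(\pi_1A,\pi_1A)\,.
\]

\begin{lemma}\label{L:KClosed}
If $a,b\in K_i$, $c\in Q$, and $a\leq b\vee c$, then $a\leq b\vee d$ for some $d\in K_i$ with $d\leq c$.
\end{lemma}

\begin{proof}
Write $a=\varphi_iA$ and $b=\varphi_iB$. The formula defining~$\varphi_i$ makes sense for singletons. Let~$O$ be the set of all~$t$ such that~$\varphi_i\{t\}$ is contained in~$c$, componentwise. Then $A\setminus B\subseteq O$, and~$O$ is open because projections of closed polyhedral cones are closed. Now $A\setminus B$ is the union of a member of~$K$ and a finite set. So there is $D\in K$ with $A\setminus B\subseteq D\subseteq O$. Take $d=\varphi_iD$.
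\end{proof}

We need the Poincar\'e--Miranda Theorem (cf.~\cite{Kul}): two continuous real functions on a rectangle have a common zero if the first has opposite strict signs on the bottom and top sides, and the second has opposite strict signs on the left and right sides. For the second function~$g$, it suffices to assume this at the zeros of the first function~$f$. Indeed, we may add to~$g$ a large multiple of $r|f|$, where~$r$ is continuous with the required signs on those two sides.

\begin{lemma}\label{L:V}
There is no Abelian $\ell$-group~$G$, with a $0$-lattice homomorphism $\mu\colon\Idc G\to Q$ and elements $a_0,b_0,a_1,b_1\in G^+$, such that for $i\in\{0,1\}$,
\[
\mu\seq{a_i}=\varphi_i(0,\infty]\,,\quad\mu\seq{b_i}=\varphi_i[0,\infty)\,,\quad
\mu\seq{(ma_i+nb_i)^+}\in K_i\ \text{ for all }m,n\in\ZZ\,.
\]
\end{lemma}

\begin{proof}
Suppose otherwise. Passing to the divisible hull, we may assume that~$G$ is a $\QQ$-vector lattice. View~$Q$ as a lattice of subsets of two disjoint copies of~$C$. As in Section~\ref{S:Basic}, each point of either copy determines a totally ordered quotient of~$G$, and the sets $\bck{f<g}$ belong to~$Q$.

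For rational $q>0$, write $\bck{a_i>qb_i}=\varphi_iA_{i,q}$ and $\bck{a_i<qb_i}=\varphi_iB_{i,q}$. Define $\rho_i\colon[0,\infty]\to[0,\infty]$ by
\[
\rho_i(t)=\sup\{q\mid t\in A_{i,q}\}=\inf\{q\mid t\in B_{i,q}\}\,.
\]
As the $A_{i,q}$ and $B_{i,q}$ are open, $\rho_i$ is continuous. Also $\rho_i(0)=0$ and $\rho_i(\infty)=\infty$, so~$\rho_i$ is surjective. On the first copy of~$C$, the real ratios $a_0:b_0$ and $a_1:b_1$, where defined, are $\rho_0(x_1/x_2)$ and $\rho_1(x_3/x_4)$. On the second copy they are $\rho_0(\sqrt{x_1/x_2})$ and $\rho_1(x_3/x_4)$.

A function on an interval has only countably many local extreme values, strict or not. So we can choose $\lambda\in(0,\infty)$ which is not a local extreme value of~$\rho_0$ or~$\rho_1$, and is not the value of~$\rho_0$ at an algebraic number. Choose $t,t'\in(0,\infty)$ with $\rho_0(t)=\rho_1(t')=\lambda$. Then~$t$ is transcendental.

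We claim that $t'\in\QQ(t)$. Let~$Z$ be the set of points of the first copy at which $a_0=a_1$ and $b_0=b_1$, and set
\[
R=\{x_3\mid x\in Z\,,\ x_1=tx_2\,,\ x_2>0\,,\ x_4=1\}\,.
\]
The cone~$Z$ is defined by a Boolean combination of rational linear inequalities. By linear elimination, $R$ is a finite union of intervals, possibly degenerate, with endpoints in $\QQ(t)\cup\{\infty\}$. Now $\rho_1=\lambda$ on~$R$, so by the choice of~$\lambda$ these intervals are all degenerate. Thus~$R$ is a finite subset of~$\QQ(t)$.

Arbitrarily close to~$t'$ there are $u,u'\in(0,\infty)$ with $\rho_1(u)<\lambda<\rho_1(u')$. Consider the rectangle of all points
\[
\bigl(st,\ s,\ (1-s)r,\ 1-s\bigr)\,,\qquad s\in[0,1]\,,\quad r\text{ between }u\text{ and }u'\,.
\]
We have $b_0<b_1$ on the side $s=0$, and $b_0>b_1$ on the side $s=1$. Wherever $b_0=b_1$, this common value is positive. At such points $a_0>a_1$ if $r=u$, and $a_0<a_1$ if $r=u'$. The signs of $b_0-b_1$ and $a_0-a_1$ are each given by a pair of disjoint open sets, so they are the signs of two continuous real functions. By the Poincar\'e--Miranda Theorem, the rectangle meets~$Z$, necessarily at a point with $0<s<1$. So~$R$ has an element between~$u$ and~$u'$. Since~$R$ is finite, it follows that $t'\in R$, proving the claim.

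Exchanging the indices~$0$ and~$1$ gives $t\in\QQ(t')$. The proof of the claim, carried out in the second copy with $x_1=t^2x_2$, gives $t'\in\QQ(t^2)$. Hence $t\in\QQ(t^2)$, which is impossible for transcendental~$t$.
\end{proof}

\begin{theorem}\label{T:Plank}
There is a completely normal distributive $0$-lattice~$L$ with countably based differences, of cardinality~$\aleph_2$, whose principal ideals have at most~$\aleph_1$ elements, and which is not a homomorphic image of~$\Idc G$ for any Abelian $\ell$-group~$G$.
\end{theorem}

By Theorem~\ref{T:Main}(b), all principal ideals of~$L$ are $\ell$-representable.

\begin{proof}
Give~$\omega_2$ its order topology, and let~$\Lambda$ be its set of nonzero limit ordinals. Let $\omega_1\cup\{\infty\}$ be the one-point compactification of the \emph{discrete} set~$\omega_1$. The space
\[
T=\bigl(\omega_2\times(\omega_1\cup\{\infty\})\bigr)\setminus\bigl(\Lambda\times\{\infty\}\bigr)
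\]
is Hausdorff and has a basis of compact open sets. It has~$\aleph_2$ compact open sets, and at most~$\aleph_1$ of them lie in any given one. The sets $T_0=\Lambda\times\omega_1$ and $T_1=(\omega_2\setminus\Lambda)\times\{\infty\}$ are disjoint and closed in~$T$.

Let~$L$ be the lattice of all locally constant maps $T\to Q$ that vanish outside a compact set and send~$T_i$ into~$K_i$ for $i\in\{0,1\}$. The cardinality assertions are clear.

Let $a,b\in L$. Partition the set where $a\vee b\neq0$ into finitely many compact open pieces, each missing~$T_0$ or~$T_1$, on which~$a$ and~$b$ are constant. On each piece choose a constant splitting pair, in~$K_i$ if the piece meets~$T_i$ and in~$Q$ otherwise. This shows that~$L$ is completely normal. Next, suppose that $a\leq b\vee c$ in~$L$. On each piece, replace~$c$ by the meet of its finitely many values there, and apply Lemma~\ref{L:KClosed} if the piece meets~$T_i$. We obtain $d\leq c$ in~$L$, constant on each piece and zero elsewhere, with $a\leq b\vee d$. There are only countably many such maps~$d$, so~$L$ has countably based differences.

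Suppose that $\mu\colon\Idc G\to L$ is a surjective homomorphism. For $z\in T_i$, choose $a_z,b_z\in G^+$ such that $\mu\seq{a_z}(z)=\varphi_i(0,\infty]$ and $\mu\seq{b_z}(z)=\varphi_i[0,\infty)$. Let~$D_z$ be the set of points at which every map $\mu\seq{(ma_z+nb_z)^+}$, for $m,n\in\ZZ$, has the same value as at~$z$. This is a countable intersection of neighborhoods of~$z$. If $z_0\in T_0$ and $z_1\in T_1$, then $D_{z_0}\cap D_{z_1}=\es$, because evaluation at a common point would contradict Lemma~\ref{L:V}.

Fix $\xi<\omega_1$. For each $\delta<\omega_2$ of cofinality~$\omega_1$, there is $\gamma<\delta$ such that $(\gamma,\delta]\times\{\xi\}\subseteq D_{(\delta,\xi)}$. By Fodor's Lemma, a single ordinal $\gamma=\gamma_\xi$ works for unboundedly many~$\delta$. Choose a successor ordinal $\alpha<\omega_2$ above all~$\gamma_\xi$. Then each point $(\alpha,\xi)$, for $\xi<\omega_1$, lies in~$D_z$ for some $z\in T_0$. But~$D_{(\alpha,\infty)}$ contains all but countably many of those points, a contradiction.
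\end{proof}

Theorem~\ref{T:Main}, Corollary~\ref{C:LocCtble}, and Theorem~\ref{T:Plank} together give the following.

\begin{corollary}\label{C:Table}
For infinite cardinals $\kappa\leq\lambda$, let~$\mathcal{C}$ be the class of completely normal distributive $0$-lattices with at most~$\lambda$ elements whose principal ideals have at most~$\kappa$ elements. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item every member of~$\mathcal{C}$ is a homomorphic image of an $\ell$-representable lattice;
\item every member of~$\mathcal{C}$ with countably based differences is $\ell$-representable;
\item $\kappa=\aleph_0$ or $\lambda\leq\aleph_1$.
\end{enumerate}
\end{corollary}

Theorem~\ref{T:Plank} also shows that the first two bounds in~\eqref{Eq:Bounds} cannot be raised, and that countable generation cannot be dropped from Theorem~\ref{T:Main}(b).

\subsection{Two further examples}
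The remaining examples rest on a counting argument, similar to the one used by Wehrung \cite[\S~9]{RAlg} to exclude uncountable scalars. Set $O=(0,\infty]\in K$.

\begin{lemma}\label{L:Count}
Let~$G$ be an Abelian $\ell$-group and let $\mu\colon\Idc G\to K$ be a surjective homomorphism. If $E\subseteq G^+$ and $\mu\seq e=\mu\seq{e-e'}=O$ for all distinct $e,e'\in E$, then~$E$ is countable.
\end{lemma}

\begin{proof}
Choose $c\in G^+$ with $\mu\seq c=[0,\infty)$. For $e\in E$, the disjoint members $\bck{e<c}$ and $\bck{e>c}$ of~$K$ contain~$0$ and~$\infty$, respectively. Hence $e=c$ at some rational point $t_e\in(0,\infty)$. The map $e\mapsto t_e$ is injective.
\end{proof}

\begin{example}\label{Ex:Quot}
\emph{In Theorem~\textup{\ref{T:Main}(a)}, one cannot allow $\card(L/J)=\aleph_1$, even if all~$J_\alpha$ are countable and all~$I_\alpha$ are zero.} Consequently, $X'$ cannot be allowed weight~$\aleph_1$ in Corollary~\ref{C:Sing}.

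Define a $0$-lattice homomorphism~$\psi$ from the chain~$\omega_1$ to~$K$ by $\psi(0)=\es$ and $\psi(\xi)=O$ for $\xi>0$. Let~$L$ consist of all $(\xi,w)\in\omega_1\times K^{\omega_2}$ with $w_\alpha=\psi(\xi)$ for all but finitely many~$\alpha$. A splitting pair in~$\omega_1$, corrected at finitely many coordinates, gives one in~$L$. So~$L$ is completely normal. The ideal~$J$ defined by $\xi=0$ is the direct sum of~$\aleph_2$ copies of~$K$, and $L/J\cong\omega_1$.

Suppose that $\mu\colon\Idc G\to L$ is a surjective homomorphism. For $0<\xi<\omega_1$, choose $e_\xi\in G^+$ with $\mu\seq{e_\xi}=(\xi,(O)_{\alpha<\omega_2})$. For $\xi\neq\eta$, the first component of $\mu\seq{e_\xi-e_\eta}$ is nonzero, so its $\alpha$th coordinate is~$O$ for all but finitely many~$\alpha$. Some $\alpha<\omega_2$ works for all pairs. Projecting onto that coordinate contradicts Lemma~\ref{L:Count}.
\end{example}

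\begin{example}\label{Ex:Overlap}
\emph{In Theorem~\textup{\ref{T:Main}(a)}, it does not suffice that the~$I_\alpha$ be countably generated, or even principal.}

Let $Y=2^{\omega_1}$, with the product topology, and let~$\Sigma$ be the set of characteristic functions of countable sets. Let~$L$ consist of all pairs $(f,A)$, ordered componentwise, such that $f\colon Y\to\{a\in K\mid a\subseteq O\}$ is locally constant, $A\subseteq Y$ is finite, and
\[
f(y)=O\ \text{ for }y\in A\cap\Sigma\,,\qquad f(y)\cup\{0\}\in K\ \text{ for }y\in A\setminus\Sigma\,.
\]
This distributive $0$-lattice is the join of the ideals $J_y=\{(f,A)\in L\mid A\subseteq\{y\}\}$, each of size~$\aleph_1$. Each~$J_y$ meets the join of any nonempty family of the others in the principal ideal generated by $(O,\es)$.

We find a splitting pair of $(f,A)$ and $(f',A')$ in the form $(g,A\setminus A')$, $(g',A'\setminus A)$. Partition~$Y$ into finitely many clopen pieces, on which~$f$ and~$f'$ are constant, each containing at most one point of $A\cup A'$. Consider a piece containing a point $y\in A\setminus A'$. If $y\in\Sigma$, set $(g,g')=(O,\es)$ there. If $y\notin\Sigma$, take a splitting pair of $(f(y)\cup\{0\},f'(y))$ in~$K$ and intersect it with~$O$. Treat $A'\setminus A$ symmetrically. On the other pieces, take any splitting pair below~$O$. Thus~$L$ is completely normal.

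Suppose that $\mu\colon\Idc G\to L$ is a surjective homomorphism. For $p\in\Sigma$, choose $e_p\in G^+$ with $\mu\seq{e_p}=(O,\{p\})$. For $p\neq q$ we have $\mu\seq{e_p-e_q}=(f_{p,q},\{p,q\})$, where $f_{p,q}=O$ near~$p$. Define a strictly increasing sequence $(\beta_\eta)_{\eta<\omega_1}$ of countable ordinals as follows. Let~$p_\eta$ be the characteristic function of $\{\beta_\xi\mid\xi<\eta\}$. Choose~$\beta_\eta$ so large that $f_{p_\eta,p_\xi}(y)=O$ whenever $\xi<\eta$ and~$y$ agrees with~$p_\eta$ below~$\beta_\eta$.

The characteristic function~$y$ of $\{\beta_\xi\mid\xi<\omega_1\}$ agrees with each~$p_\eta$ below~$\beta_\eta$, and $y\notin\Sigma$. Send $(f,A)$ to $f(y)\cup\{0\}$ if $y\in A$, and to~$f(y)$ otherwise. This is a surjective homomorphism $L\to K$. Its composite with~$\mu$, together with the elements~$e_{p_\eta}$, contradicts Lemma~\ref{L:Count}.
\end{example}

By Theorem~\ref{T:Plank}, being an $\ell$-spectrum is not a local property. The space constructed there is not compact, and we do not know whether this is essential.

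\begin{problem}
Let~$X$ be a completely normal spectral space which is the union of two compact open subsets, each homeomorphic to an $\ell$-spectrum. Is~$X$ an $\ell$-spectrum?
\end{problem}

\end{document}
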